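\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Exact Asymptotics of the Localization Length for Strong Speckle Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lyapunov exponent of the one-dimensional Schr\"odinger equation deep in the quasi-metallic phase of a speckle potential. For blue detuning we obtain it in closed form on the whole strong disorder plateau, and we show that the plateau ends at a sharp edge. Beyond this edge, and for red detuning, its exponential rate is given by a variational formula. Above the top of a red detuned potential we also find the exact prefactor, which contains a factor absent from the parabolic barrier theory. All results are proved, with no assumption of independent barriers or random phases.
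\end{abstract}

\maketitle

\section{Introduction}

Waves in one-dimensional random potentials are generally localized \cite{anderson,atAF}, and cold atoms in laser speckle allow the localization length to be measured directly \cite{billy}. Speckle is a smooth disorder whose Fourier components are cut off. The Born approximation therefore gives no backscattering when the wavelength is much shorter than the correlation length $\xi$. This produces an effective mobility edge, with a ``quasi-metallic'' phase above it \cite{lsp}.

Hilke and Eleuch \cite{HE} studied this phase at strong disorder. Using simulations and a non-linear approximation, they found that the Lyapunov exponent $\lambda$ (the inverse localization length) hardly depends on $\xi$ over a wide range. They concluded that the effective mobility edge disappears. Their approximation has no error bound and its disorder average is evaluated numerically, so it gives no formula for the height or the extent of this plateau. More recently, Vrech \emph{et al.} \cite{vrech} described red detuned speckle near its upper bound by treating it as a sequence of independent parabolic barriers.

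In this paper we find the asymptotics of $\lambda$ for the Schr\"odinger equation itself. Take $\hbar=2m=1$, a blue detuned potential of zero mean and amplitude $V_R$, and the square aperture of Ref.~\cite{HE}. We prove that, as $V_R\xi^2\to\infty$,
\be
\lambda\sim\frac{\sqrt{\pi V_R}}{2}\,e^{-1-E/V_R}\,\frac{u}{\sin u},\qquad
u=\frac{2\pi\sqrt{E+V_R}}{\sqrt3\,V_R\,\xi},
\label{intro}
\ee
uniformly over all energies $E\ge0$ with $u\le u_0<\pi$ (Theorem \ref{t1}). The plateau is the limit $u\to0$. It ends at $u=\pi$, where reflection above the barriers takes over from tunneling and the exponential rate of $\lambda$ is non-analytic. Theorem \ref{t2} gives this rate for every $u$ and both detunings. Theorem \ref{t3} treats red detuning at a fixed energy above the top of the potential, where there is no plateau.

The main difficulty is that $\lambda$ is exponentially small, while the speckle field is analytic and so has no independent pieces. We first describe the disorder and the solutions of the wave equation. We then show that the contributions of rare scatterers add up, and finally evaluate them.

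\section{Speckle Disorder}

The potential is $V(x)=V_R(|A(x)|^2-1)$, with $V_R>0$ for blue and $V_R<0$ for red detuning. The field $A$ is a stationary circular complex Gaussian process with
\be
\langle A(x)\overline{A(0)}\rangle=\Gamma(x)=\int w(q)e^{iqx}dq .
\ee
Here $w$ is an even probability density. Lengths are measured in the unit for which $\int q^2w\,dq=1$, so that $\Gamma(z)=1-z^2/2+\mu z^4/24-\dots$ with $\mu=\int q^4w\,dq$. We assume that $w$ is bounded below near $q=0$, that $w(q)\le Ce^{-cq^2}$, and that
\be
\int w(q)\cosh^2(qy)\,dq\le\frac1{1-y^2},\qquad 0\le y<1 .
\label{aperture}
\ee
The two usual apertures qualify. For the square aperture of Ref.~\cite{HE} the unit of length is $\sqrt3\,\xi/2\pi$ and $\mu=9/5$. The coefficient of $y^{2j}$, $j\ge1$, on the left of \eqref{aperture} is then $12^j/[2(2j+1)!]\le1$. For the Gaussian aperture of Ref.~\cite{vrech}, $\mu=3$ and the coefficient is $2^{j-1}/j!\le1$.

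The following standard facts are used throughout. The field $A$ is entire. The variables $A(x)$ and $A'(x)$ are independent, and their squared moduli are exponential with mean one. On the real axis, outside any neighborhood of the origin, $|\Gamma|$ and $|\Gamma''|$ are bounded away from one. Finally, let $X$ be $A$ or any centered entire Gaussian field of smaller variance, such as the residual of a regression of $A$. On a rectangle of length $l\ge1$ and fixed height around the real axis,
\be
\mathbb P(\sup|X|>t)\le Cl\,e^{-ct^2},
\label{gauss}
\ee
and the same holds for each derivative of $X$.

\subsection{Local decomposition of the speckle field}

Choose a real even function $\phi\neq0$ whose Fourier transform is a Gevrey bump supported where $w$ is bounded below. It can be chosen so that $|\phi(x+iy)|\le Ce^{-|x|^{3/4}}$ in every horizontal strip. Let $\phi_j$ be finitely many translates of $\phi$, with centers at least a unit distance apart. For any test function $F$,
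\[
\sum_j\Big|\int F\phi_j\Big|^2\le C\|F*\phi\|_{H^1}^2\le\int|\hat F|^2w\,dq ,
\]
once $\phi$ is multiplied by a small constant. So the covariance of $\sum_j\gamma_j\phi_j$, with independent standard complex Gaussians $\gamma_j$, is dominated by that of $A$. Setting $g_j=\Re\gamma_j$, we can therefore realize the field as
\be
A=B+\sum_jg_j\phi_j ,
\label{decomp}
\ee
where the Gaussian field $B$ is independent of the $g_j$.

\section{Schr\"odinger Solution in the Speckle Potential}

For $E+V_R>0$ we introduce
\be
k=\sqrt{E+V_R},\qquad n=\frac{E+V_R}{|V_R|},\qquad u=\frac nk,\qquad \tau=\Big(\frac{\pi k\sqrt n}2\Big)^{2/3}.
\ee
With the upper sign for blue detuning, the wave equation is
\be
\psi''+k^2Q\psi=0,\qquad Q(z)=1\mp A(z)\overline{A(\bar z)}/n .
\label{wave}
\ee
Writing $P=\frac12[A(x+iy)+A(x-iy)]$ and $D=\frac12[A(x+iy)-A(x-iy)]$, we have
\be
\Re Q(x+iy)=1\mp(|P|^2-|D|^2)/n .
\label{ReQ}
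\ee
Let $T(x,x')$ be the transfer matrix for $(\psi,\psi')$ from $x'$ to $x$. The Lyapunov exponent is $\lambda=\lim_{L\to\infty}L^{-1}\langle\ln\|T(L,0)\|\rangle$. By ergodicity it is also the almost sure growth rate.

All limits are taken as $k\to\infty$. The positive constants $C,c$ do not depend on $k$ and may change from line to line. We write $t_+=\max(t,0)$ and omit integer parts.

\subsection{Weak disorder and semiclassical approximations}

Perturbation theory beyond the Born approximation \cite{lugan,GK} describes weak disorder at $k$ of order one. For high and wide barriers, the estimate $\lambda\simeq\langle\sqrt{(V-E)_+}\rangle$ has been used for other correlated potentials, with interference neglected \cite{deych,GI}.

Above the barriers, the usual procedure is to average the WKB reflection coefficient over complex turning points that are assumed independent. Bliokh \emph{et al.} \cite{bliokh} review this procedure. They point out that the distribution of the turning points is usually unknown and that the range of validity is unclear. They also quote, and question, an earlier stretched exponential law with exponent $2/3$ for the square of a real Gaussian process. Vrech \emph{et al.} \cite{vrech} obtain this exponent for red detuned speckle and support it numerically. The next three lemmas provide the estimates needed to control such calculations.

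\subsection{Finite samples}

We first show that a solution is unlikely to decay by more than a power of the sample length. The idea is that of Wegner's estimate \cite{wegner}, with a dilation of the field in place of a shift of the potential. Fix a real solution and write $(\psi,\psi')=e^{\rho}(\sin\theta,\cos\theta)$, with $\rho(0)=\theta(0)=0$.

\begin{lemma}\label{l1}
There is an absolute constant $C_0$ such that, for large $L\ge k+n+1/n$, with probability at least $1-L^{-10}$,
\be
\ln\|T(x,x')\|\le\rho(x)-\rho(x')+C_0\ln L\qquad(0\le x'\le x\le L).
\label{nodecay}
\ee
Moreover $\lambda L=\langle\ln\|T(L,0)\|\rangle+O(\ln L)$.
\end{lemma}

\begin{proof}
Put $\delta=L^{-13}$. If $|A'|\le L$ on $[0,L]$ and $|A|<\delta$ somewhere, then $|A|<2\delta$ on a set of length at least $\delta/L$. The mean length of that set is at most $4\delta^2L$. Hence $\delta\le|A|\le L$ on $[0,L]$, except with probability $O(L^{-11})$.

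Let $A_1$ be the conditional mean of $A$ given its values at $m=L^{16}$ equidistant points of $[0,L]$. The residual $A_2=A-A_1$ is independent of $A_1$ and vanishes at these points. By \eqref{gauss} for $A_2'$, there is an event $G$ of probability $1-O(L^{-11})$ on which $|A_2|\le\delta/10$ and $\delta/2\le|A_1|\le2L$.

Consider the fields $A^{(t)}=tA_1+A_2$ for $1\le t\le1+L^{-27}$. Their laws differ from that of $A$ by at most $1-t^{-2m}\le2L^{-11}$ in total variation. On $G$ we have $\partial_t|A^{(t)}|^2\ge\delta^2/4$ and $|\theta|\le L^C$. We also have the Pr\"ufer identity
\[
\partial_t\theta(x)=k^2e^{-2\rho(x)}\int_0^x\psi^2\,\partial_tQ ,
\]
whose integrand has a fixed sign on $G$. Integrating over $t$ and $x$ shows that
\[
\mathcal X=\int_0^Ldx\,e^{-2\rho(x)}\int_0^x\psi^2
\]
satisfies $\int\mathcal X\,dt\le L^C$ on $G$. So $\langle1_G\mathcal X\rangle\le L^C$ for some $t$. By Markov's inequality and the total variation bound, $\mathcal X\le L^C$ for the original field, except with probability $O(L^{-11})$.

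When $|A|\le L$, the coefficients of \eqref{wave} are at most $L^C$. Then $\rho$ changes by $O(1)$ over a distance $L^{-C}$, and the integral of $\psi^2$ over such a distance is at least $L^{-C'}e^{2\rho}$. The bound on $\mathcal X$ therefore gives $\rho(x')-\rho(x)\le C\ln L$ for all $x'\le x$. In the orthonormal frames attached to $(\psi,\psi')$, the matrix $T(x,x')$ is triangular. Its diagonal entries are $e^{\pm[\rho(x)-\rho(x')]}$, and its remaining entry is at most $L^C\int_{x'}^xe^{\rho(x)+\rho(x')-2\rho(s)}ds$. This proves \eqref{nodecay}.

We always have $\ln\|T(L,0)\|\le\int_0^L(1+k^2|Q|)$, whose root mean square is $O(L^4)$. Events of probability $O(L^{-10})$ can thus be discarded from averages, here and below. Let $\mathcal L(L)=\langle\ln\|T(L,0)\|\rangle$. Applying \eqref{nodecay} to the two halves of $[0,2L]$ gives $0\le2\mathcal L(L)-\mathcal L(2L)\le C\ln L$. Dividing by $2L$ and summing over the lengths $2^jL$ gives the last claim.
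\end{proof}

\subsection{Running waves}

A complex solution $f$ has unit flux if $\Im(\bar ff')=1$ on the real axis. Its frame $G_f(x)$ is the unimodular matrix whose columns are the real and imaginary parts of $(f,f')$. Two such solutions are related by $g=\alpha f+\beta\bar f$, with $|\alpha|^2-|\beta|^2=1$. We define
\be
d(f,g)=\ln\|G_f^{-1}G_g\|,\qquad\text{so that}\qquad \sinh d=|\beta|=\tfrac12|fg'-f'g| .
\ee
The function $d$ obeys the triangle inequality, and $1/\cosh^2d$ is the transmission probability between the two waves.

We obtain running waves by placing a zero of the solution above the real axis. Fix a height $Y\ge2$. Call $z=x+iy$ \emph{admissible} if $k^{-3}\le y\le Y$ and $\Re Q\ge0$ on the vertical segment $[x,z]$. For such a point put
\be
S(z)=\int_0^y\sqrt{\Re Q(x+it)}\,dt .
\ee
Let $S_*(x)$ be this integral taken up to the largest height $y\le Y$ below which $\Re Q\ge0$. If $Q(x)<0$, set $S_*(x)=0$.

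\begin{lemma}\label{l2}
Suppose $|Q|,|Q'|\le k$ in the region considered. For each admissible $z=x+iy$ there is a unit flux solution $f_z$ vanishing at $z$, unique up to a phase, and $\|G_{f_z}(x)\|\le k^C$. If $z'=x'+iy'$ is also admissible and $|x-x'|\le k^{-4}$, then
\be
d(f_z,f_{z'})\le k^Ce^{-2k\min[S(z),S(z')]} .
\label{step}
\ee
\end{lemma}

\begin{proof}
Take $f\ne0$ with $f(z)=0$. Set $\chi(t)=f(x+it)$ and $\mathcal J=-\Re(\bar\chi\chi')$. Then $\chi''=k^2Q\chi$, $\mathcal J(y)=0$, and
\[
-\mathcal J'=|\chi'|^2+k^2\Re Q\,|\chi|^2\ge2k\sqrt{\Re Q}\;\mathcal J .
\]
The flux $\mathcal J(0)$ is therefore positive. After normalizing it to one, we get $\int_t^y|\chi'|^2\le\mathcal J(t)\le e^{-2kS(x+it)}$. Since $\chi(y)=0$, this bounds $\chi$, and hence $\chi''$, on $[t,y]$. Interpolating on an interval of length $k^{-3}$ then bounds $\chi'$. We obtain
\[
|f_z|+|f_z'|\le k^Ce^{-kS(x+it)}\quad\text{at }x+it,\qquad0\le t\le y .
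\]
For \eqref{step}, suppose $y\le y'$ and evaluate the Wronskian at $z$, where its modulus is $|f_z'(z)f_{z'}(z)|$. Propagating $f_{z'}$ from $x'+iy$ to $z$ costs a bounded factor, and $S(x'+iy)=S(z)+O(1/k)$.
\end{proof}

\subsection{A single scatterer}

The next lemma is a form of the classical results of Kemble \cite{kemble} and of Pokrovskii and Khalatnikov \cite{PK}. Write $k^2Q=K^2p^2$ with $K$ large. Let $\mathcal C$ be a fixed polygonal contour made of three legs. It rises vertically from a real point $x_+$ to an admissible point $z_+$, continues to an admissible point $z_-$, and descends vertically to a real point $x_-$. The root $p$ is continued along $\mathcal C$ from $p(x_+)>0$.

\begin{lemma}\label{l3}
Suppose that $|p|\le C$ in a fixed neighborhood of $\mathcal C$. Suppose also that $\Im\int p\,dz$ increases on the first leg, decreases on the second and increases on the third, always at a rate at least $c$. Then
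\be
\sinh d(f_{z_+},f_{z_-})=\exp\Big(-K\Im\int_{\mathcal C}p\,dz\Big)\,[1+O(1/K)] .
\ee
\end{lemma}

\begin{proof}
We use the Liouville--Green theorem \cite{olver}. On a bounded path where $|p|\ge c$ and $\Im\int p$ is monotone, there are solutions $\psi_\pm=p^{-1/2}e^{\pm iK\int p}$ with $\psi_\pm'=\pm iKp\psi_\pm$, both up to relative errors $O(1/K)$.

On each of the two legs that meet at $z_+$, expand $f_{z_+}$ in this basis using its Cauchy data at $z_+$. Away from $z_+$ the term $\psi_+$ dominates, with the same leading coefficient on both legs. Normalizing the flux at $x_+$ gives $|f_{z_+}|\simeq|Kp|^{-1/2}\exp(-K\Im\int_{x_+}^zp)$ and $f_{z_+}'\simeq iKpf_{z_+}$. In the same way, $|f_{z_-}|\simeq|Kp|^{-1/2}\exp(-K\Im\int_z^{x_-}p)$ and $f_{z_-}'\simeq-iKpf_{z_-}$. All relative errors are $O(1/K)$. The claim follows by taking the Wronskian in the middle of the second leg.
\end{proof}

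Consider in particular a minimum $x_0$ of $Q$, at which
\be
k^2Q(x_0+z)=K^2(\epsilon+z^2+c_3z^3+c_4z^4+\dots).
\label{normal}
\ee
Assume that the bracket is bounded for $|z|\le1$ and that $\epsilon\to0$. Take $z_\pm=x_0\pm2r+ir$, joined horizontally, with $r$ small and fixed. On this contour $p$ is close to $z$, so the hypotheses hold. By reflection symmetry, $2i\Im\int_{\mathcal C}p=\oint p$. Expanding $p$ in $\epsilon$ and taking residues gives, for either sign of $\epsilon$,
\be
\ln\sinh^2d=-\pi K\epsilon\Big[1+\Big(\frac38c_4-\frac{15}{32}c_3^2\Big)\epsilon+O(\epsilon^2)\Big]+O(1/K).
\label{kemble}
\ee

\section{Phase Averaging Method}

We now show that the logarithms of the transmissions of separate scatterers add. This is the rule of Anderson \emph{et al.} \cite{atAF}, except that the uniformity of the phases has to be derived. We work in one of two regimes:
\begin{itemize}
\item[(I)] either detuning, $k^{1/12}\le n\le Ck$, and $L=e^{Nn}$ with a fixed $N\ge2$;
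\item[(II)] red detuning, $n$ fixed, and $L=e^{4\tau}$.
\end{itemize}
Set $M=2C_0+5$, $R=k^{1/100}$ and $\ell=k^{3/2}$. Put $y_0=Y$ in (I) and $y_0=R^{-2}$ in (II). We take $Y$ to be any constant large enough that $e^{-ky_0}\le L^{-M}$.

Divide $[0,L]$ into cells $[j\ell,(j+1)\ell]$, and use \eqref{decomp} with $\phi_j$ centered in cell $j$. Group the cells into segments of $J$ cells, where $J$ is a fixed power of $k$ chosen below. The \emph{strip} of an interval is the set of $z$ with $|\Im z|\le Y+2$ and $\Re z$ within distance $2$ of the interval. A segment is \emph{quiet} if $|B|\le R$ on its strip and $|g_j|\le R$ for all its cells. A \emph{block} is a maximal run of segments that are not quiet.

Let $\Omega$ be the event on which three conditions hold: \eqref{nodecay} is satisfied; $|A|,|B|,|g_j|\le C\sqrt{\ln L}$ on the strip of $[0,L]$; and no block is longer than $\Lambda=k^2J\ell$. Then $\mathbb P(\Omega^c)=O(L^{-10})$. Only the third condition needs an argument. If a segment is not quiet, then by the mean value inequality one of $CJ\ell$ quantities exceeds $cR^2$. Each of these is either a $g_j^2$ or the integral of $|B|^2$ over a box of fixed size. Choose one from each of $m$ segments. Their sum is a Gaussian quadratic form with mean at most $Cm$. Its eigenvalues are at most $C$, because $w(q)e^{2(Y+3)|q|}$ is bounded. The exponential Chebyshev inequality shows that $m$ given segments all fail to be quiet with probability at most $(CJ\ell e^{-cR^2})^m$. For $m=k^2$ this is less than $L^{-11}$.

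On $\Omega$, the field $A$ and its derivatives are $O(R)$ over a quiet segment. By \eqref{ReQ}, $\Re Q\ge1/2$ there up to the height $y_0$. So $x+iy_0$ is admissible and
\be
e^{-2kS(x+iy_0)}\le L^{-M}.
\label{quiet}
\ee
The same holds for the fields $B+g\phi_j$ with $|g|\le R$, even outside $\Omega$. For a block $b=[x_1,x_2]$ that does not touch $0$ or $L$, define $d_b=d(f_{x_1+iy_0},f_{x_2+iy_0})$. Sums over $b$ run over these blocks.

\begin{proposition}
In both regimes,
\be
\lambda=\frac1L\Big\langle1_\Omega\sum_b\ln\cosh d_b\Big\rangle+O(k^C/L).
\label{sum}
\ee
\end{proposition}

\begin{proof}
\emph{Step 1: a quiet cell is a rotation.} Let $T_j(g)$ be the transfer matrix of cell $j$ in the field $B+g\phi_j$. At an end $j\ell$ of a quiet cell, let $G_j$ be the frame of $f_{j\ell+iy_0}$ computed in the field $B$. We fix its phase by requiring $f'>0$ at the zero. Above this end, the fields $B$, $B+g\phi_j$ and (on $\Omega$) $A$ differ by $O(e^{-ck^{9/8}})$. Propagation along the vertical amplifies errors by at most $e^{CkR}$, so the three frames agree to within $L^{-M}$. Summing \eqref{step} across the cell and using \eqref{quiet}, we get
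\be
G_{j+1}^{-1}T_j(g)G_j=\mathrm{Rot}[\vartheta_j(g)]+O(k^CL^{-M}),\qquad|g|\le R .
\label{rot}
\ee
Here $\vartheta_j$ is the continuous polar angle of the first column of the left side. By Lemma \ref{l2}, all transfer matrices inside the cell have norm at most $k^C$. Duhamel's formula then gives $|\vartheta_j'|,|\vartheta_j''|\le k^C$.

\emph{Step 2: a quiet segment randomizes the phase.} In the variables $t=k\int\sqrt Q\,dx$ and $v=Q^{1/4}\psi$, the wave equation reads $\ddot v+[1+k^{-2}Q^{-3/4}(Q^{-1/4})'']v=0$. Across a quiet cell, the polar angle of $(\dot v,v)$ therefore advances by
\be
k\int\sqrt Q\,dx+O\big(\ell R^4/(kn)\big).
\label{advance}
\ee
Direct differentiation gives
\[
\partial_g^2\sqrt Q=\mp\frac{\phi_j^2\,[1\mp(\Im B)^2/n]}{nQ^{3/2}} ,
\]
which has a fixed sign. Take the second difference of $k\int\sqrt Q$ at $g=-1,0,1$. Its modulus is at least $ck/n$ in (I) and $ckR^{-3}$ in (II). In both cases it is bounded below and much larger than the error $O(k^{0.54}/n)$ in \eqref{advance}.

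At the ends of the cell, the maps between $(\dot v,v)$ and the frame coordinates have condition number at most $k^C$. They are independent of $g$ up to $L^{-M}$. Hence $\vartheta_j$ varies by at least $k^{-C}$ on $[-1,1]$. With the derivative bounds of Step 1, this gives an interval of length $k^{-C}$ in $[-2,2]$ on which $k^{-C}\le|\vartheta_j'|\le k^C$.

Now condition on $B$, on the set of quiet segments, and on the $g_j$ in the blocks. The remaining $g_j$ are independent Gaussians restricted to $[-R,R]$. By the above, the law of each $\vartheta_j(g_j)$ dominates $\eta$ times the uniform law on an arc of length $\eta$. Here $\eta=k^{-C}$ does not depend on $J$. Choose $J=k^3\eta^{-3}$. Except with probability $e^{-\eta J/8}$, at least $m=\eta J/2$ angles of a segment are drawn from these uniform components. The $l$th Fourier coefficient of their sum is at most $|\sin(l\eta/2)/(l\eta/2)|^m$ in modulus. The total angle of the segment is thus within $e^{-k^2}$ of the uniform law in total variation.

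\emph{Step 3: comparison and averaging.} Define $\hat T$ by using the field $B+g_j\phi_j$ in every cell $j$ and dropping the error in \eqref{rot} in every quiet cell. On $\Omega$, the first change alters $k^2Q$ by at most $L^{-M}$. The second inserts at most $L$ factors $1+O(k^CL^{-M})$. Expand in these perturbations and bound each unperturbed propagator by \eqref{nodecay}. The exponentials of $\rho$ telescope, and for cell ends $x'\le x$ we find
\[
\|\hat T(x,x')-T(x,x')\|\le e^{\rho(x)-\rho(x')}L^{C_0}\sum_{m\ge1}L^{(C_0+2-M)m}\le2L^{-3}\|T(x,x')\| .
\]

Up to frames at $0$ and $L$, the matrix $\hat T(L,0)$ is an alternating product of rotations and block matrices $Z_b$. The $Z_b$ are fixed by the conditioning of Step 2, and the rotations are conditionally independent. Put $\nu(Z)=\ln\cosh\ln\|Z\|$, which is $\ln|\alpha|$ in the $(\alpha,\beta)$ representation. Then
\[
\frac1{2\pi}\int_0^{2\pi}\nu(Z_2\,\mathrm{Rot}[\vartheta]\,Z_1)\,d\vartheta=\nu(Z_1)+\nu(Z_2),
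\]
because the mean of $\ln|\alpha_1\alpha_2+\bar\beta_1\beta_2e^{-2i\vartheta}|$ is $\ln|\alpha_1\alpha_2|$. Apply this identity to each rotation in turn. The total variation error $Le^{-k^2}$ is negligible, and $|\nu(Z)-\ln\|Z\||\le\ln2$. Hence $\langle\ln\|\hat T(L,0)\|\rangle$ equals the mean of the sum of all $\nu(Z_b)$, up to $O(\ln k)$.

We may now restrict to $\Omega$. There the blocks touching $0$ or $L$ contribute $O(k^C)$. For the other blocks, the comparison above gives $\nu(Z_b)=\ln\cosh d_b+O(L^{-2})$. Lemma \ref{l1} completes the proof.
\end{proof}

We also need a bound for an arbitrary block. Let $\mathcal G=k^{-4}\mathbb Z$. On $\Omega$,
\be
\ln\cosh d_b\le k^C\sum_{x\in b\cap\mathcal G}e^{-4kS_*(x)}+L^{-2}.
\label{block}
\ee
If $kS_*\le1$ at some grid point, this follows from the trivial bound $d_b\le k^C$. Otherwise each $S_*(x)$ is attained at an admissible point. We then sum \eqref{step} along these points and use $\ln\cosh d\le d^2$.

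\section{Strong Disorder}

Below, $\Delta=\ln^3k$, and $\mathcal R$ is the rectangle $|\Re z|\le2\Lambda$, $|\Im z|\le Y+1$.

\subsection{The blue detuned plateau}

\begin{theorem}\label{t1}
Let $V_R>0$ and fix $0<u_0<\pi$. As $k\to\infty$, uniformly for $1\le n\le u_0k$,
\be
\lambda=\frac{\sqrt{\pi V_R}}2\,e^{-n}\,\frac u{\sin u}\,[1+o(1)] .
\ee
\end{theorem}

This gives \eqref{intro}. The factor $u/\sin u$ is known from thermal activation over a parabolic barrier \cite{wigner,affleck}. Here the exponential law of the intensity plays the role of the Boltzmann weight, with $V_R$ as the temperature.

\begin{proof}[Proof for $n\le k^{1/12}$]
Take $L=k^2e^{2n}$ and $\delta=k^{-1/2}$. We may assume \eqref{nodecay}, and that $Q,Q',Q''$ are $O(\ln k)$ on the strip of $[0,L]$. Call a unit interval $[j,j+1]$ \emph{high} if $Q<\delta$ somewhere on it. By Rice's formula, $|A|^2$ crosses a level $t$ upward at the rate $\sqrt{t/\pi}\,e^{-t}$. So an interval is high with probability $O(\sqrt n\,e^{-n})$.

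On a maximal run of intervals that are not high, $\Re Q(x+iy)\ge\delta-Cy^2\ln k$. Hence $kS_*\ge c\sqrt{k/\ln k}\gg\ln L$. Lemma \ref{l2} then gives $\ln\|T\|=O(\ln k)$ for the whole run.

Cut each high interval into $k^{2/3}$ equal pieces, on each of which $Q$ varies by $o(\delta)$. We claim that on each piece
\[
\ln\|T\|=k\int\sqrt{(-Q)_+}\,dx+O(k^{1/12}).
\]
If $|Q|\ge\delta$ on the piece, use the coordinates $(k\sqrt{|Q|}\,\psi,\psi')$. The equation then generates a pure rotation or a pure boost, up to a perturbation of integral $\int|Q'/Q|=o(1)$. Otherwise $|Q|\le2\delta$ on the piece. The coordinates $(k\sqrt\delta\,\psi,\psi')$ then show that both $\ln\|T\|$ and the integral term are $O(k^{1/12})$.

By \eqref{nodecay}, the logarithmic norms of all runs and pieces add, with an error $O(\ln L)=O(k^{1/12})$ for each. Averaging gives
\[
\lambda=k\big\langle\sqrt{(-Q)_+}\big\rangle+O(k^{3/4}\sqrt n\,e^{-n})=\tfrac12\sqrt{\pi V_R}\,e^{-n}[1+O(nk^{-1/4})] .
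\]
Since $u\to0$ in this range, the claim follows.
\end{proof}

\begin{proof}[Proof for $n\ge k^{1/12}$]
Use \eqref{sum} with $N=2$. Call a quantity \emph{negligible} if it is smaller than $e^{-n}$ by more than any power of $k$. Call a point $x$ \emph{regular} if
\[
\big||A(x)|^2-n\big|\le\Delta\qquad\text{and}\qquad\sup_{z\in\mathcal R}|A(x+z)-A(x)\Gamma(z)|\le\Delta .
\]
A block is regular if it contains a regular point. On $\Omega$, a fixed neighborhood of any regular point lies inside a block, because $\sqrt n\gg R$.

\emph{Irregular blocks.} Let $\mathcal N(x)=\max_{0\le y\le1}(1-y^2)|P|^2$. By \eqref{aperture}, each $(1-y^2)|P|^2$ is exponential with mean at most one. A union bound on a fine grid in $y$ gives $\mathbb P(\Omega,\,\mathcal N>t)\le k^Ce^{-t}$. If $\mathcal N=(1-\delta)n$ with $\delta>0$, then \eqref{ReQ} gives $\Re Q\ge\delta-y^2$ for $y^2\le\delta$, so $S_*\ge\pi\delta/4$. On $\Omega$ we also have $\Re Q(x+iy)\ge Q(x)-Cy^2$. Therefore
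\be
4kS_*\ge\frac\pi u(n-\mathcal N),\qquad4kS_*\ge c\,(n-|A(x)|^2).
\ee
At an irregular point one of four cases occurs. Up to a factor $k^C$, their contributions to $\langle1_\Omega e^{-4kS_*}\rangle$ are bounded as follows:
\begin{itemize}
\item[(a)] $\mathcal N\le n-\ln^2k$ gives $\exp[-n-(\pi/u_0-1)\ln^2k]$;
\item[(b)] $\mathcal N>n-\ln^2k$ and $|A(x)|^2<n-\Delta$ gives $\exp[-n+\ln^2k-c\Delta]$;
\item[(c)] $|A(x)|^2>n+\Delta$ gives $\exp[-n-\Delta]$;
\item[(d)] $|A(x)|^2\ge n-\Delta$, with a residual larger than $\Delta$, gives $\exp[-n+\Delta-c\Delta^2]$.
\end{itemize}
In (d) we used \eqref{gauss} and the independence of $A(x)$ and the residual. By \eqref{block}, irregular blocks make a negligible contribution to $\lambda$.

\emph{Regular blocks.} Around a regular point, $Q(x+z)=1-\Gamma(z)^2+O(\Delta/\sqrt n)$ on $\mathcal R$. So $|A|^2$ has a maximum at a point $x_0=x+O(\Delta/\sqrt n)$, of height $I_b=n+O(\Delta^2)$. In \eqref{normal}, $K=k$ and $\epsilon=1-I_b/n$, both up to relative errors $O(\Delta/\sqrt n)$. Equation \eqref{kemble} gives $\ln\sinh^2d=(\pi/u)[I_b-n+o(1)]$.

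In the rest of the block, at distance at least $2r$ from $x_0$, we have $Q\ge c$ and hence $S_*\ge c$. Also $S(z_\pm)\ge c$. By \eqref{step} and \eqref{quiet}, $d_b=d+O(e^{-cn})$. Thus
\be
\ln\cosh d_b=H\big(I_b-n+o(1)\big)+O(e^{-cn}),\qquad H(v)=\tfrac12\ln(1+e^{\pi v/u}),
\label{Hb}
\ee
with deterministic error bounds. The density of regular blocks is at most $k^Ce^{-n+\Delta}$, so the last term contributes negligibly.

\emph{Counting the maxima.} Let $\Sigma(t)=L^{-1}\langle1_\Omega\sum_{b\ \mathrm{regular}}(I_b-t)_+\rangle$. Comparing $I_b$ with the intensity at the nearest grid point gives $\Sigma(t)\le k^Ce^{-t}$ for all $t$. Now let $|t-n|\le2\ln^2k$. In a regular block, $|A(x')|^2=I_b-n(x'-x_0)^2[1+o(1)]$ wherever it exceeds $t$. Hence
\[
\int_b\sqrt{(|A|^2-t)_+}\,dx=\frac{\pi(I_b-t)_+}{2\sqrt n}[1+o(1)] .
\]
The mean of the integrand is $\frac12\sqrt\pi\,e^{-t}$. By (c) and (d), irregular points contribute a vanishing fraction of this mean. Therefore $\Sigma(t)=\sqrt{n/\pi}\,e^{-t}[1+o(1)]$.

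Finally, $H(v)=\int H''(s)(v-s)_+ds$ with $0\le H''(s)\le(\pi/u)^2e^{-\pi|s|/u}$. The range $|s|>\ln^2k$ is negligible because $u\le u_0<\pi$. Since $H$ is increasing, the shift $o(1)$ in \eqref{Hb} changes the result only by a factor $1+o(1)$. We obtain
\[
\lambda\sim\sqrt{\frac n\pi}\,e^{-n}\int H''(s)e^{-s}ds=\sqrt{\frac n\pi}\,e^{-n}\frac\pi{2\sin u}.
\]
This is the claim, since $\sqrt n=u\sqrt{V_R}$.
\end{proof}

\subsection{Beyond the plateau}

The divergence at $u=\pi$ signals that barriers well below the energy take over. Their shape is fixed by an optimal fluctuation problem, in the spirit of the theory of band tails \cite{HL}. For an even function $a(q)\ge0$, put $\|a\|^2=\int wa^2dq$ and
\[
P_a^+(y)=\int wa\cosh(qy)\,dq,\qquad P_a^-(y)=\int wa\sinh(|q|y)\,dq .
\]
With $+$ for blue and $-$ for red detuning, define
\be
\Phi_\pm(u)=\inf_aF(a),\qquad F(a)=\|a\|^2+\frac4uS_a,\qquad S_a=\int_0^\infty\sqrt{\big(1-P_a^\pm(y)^2\big)_+}\,dy .
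\label{Phi}
\ee

\begin{theorem}\label{t2}
For either detuning and every fixed $u>0$,
\be
\lim_{k\to\infty}\ -\frac1n\ln\lambda=\Phi_\pm(u).
\ee
Moreover $\Phi_+(u)=1$ for $u\le\pi$ and $\Phi_+(u)<1$ for $u>\pi$. As $u\downarrow\pi$,
\be
\frac{(u-\pi)^2}{2\pi u}[1-o(1)]\le1-\Phi_+(u)\le\frac{2(u-\pi)^2}{\pi u}.
\label{edge}
\ee
\end{theorem}

\begin{proof}
Take $N>\Phi_\pm+2$.

\emph{Upper bound on $\lambda$.} By \eqref{sum} and \eqref{block}, $\lambda\le k^C\langle e^{-4kS_*(0)}\rangle+k^C/L$. Let $X(y)$ be $P/\sqrt n$ for blue and $D/\sqrt n$ for red detuning. By \eqref{ReQ},
\[
S_*(0)\ge\mathcal S(X)=\int_0^Y\sqrt{\big(1-\max_{t\le y}|X(t)|^2\big)_+}\,dy .
\]
The functional $\mathcal S$ is bounded and continuous on $C[0,Y]$, and $X$ is $n^{-1/2}$ times a fixed Gaussian process. For such a functional, Schilder's theorem for Gaussian measures and Varadhan's lemma \cite{DS} give
\[
-n^{-1}\ln\big\langle e^{-(4n/u)\mathcal S(X)}\big\rangle\to\inf_a\big[\|a\|^2+(4/u)\mathcal S(X_a)\big].
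\]
Here $a$ ranges over complex functions in $L^2(w)$, and $X_a$ is $\int wa\cosh(qy)dq$ or $\int wa\sinh(|q|y)dq$. Replacing $a$ by $\frac12(|a(q)|+|a(-q)|)$ increases neither term. So the infimum is that of \eqref{Phi}, with the integral cut at $Y$. As $Y\to\infty$, near-minimizers stay bounded in $L^2(w)$ and have a weak limit point. Fatou's lemma then shows that these infima tend to $\Phi_\pm$. Since $Y$ can be any large constant, the upper bound follows.

\emph{Lower bound on $\lambda$.} Fix $a$ with $F(a)<\Phi_\pm+1$ and $P_a(0)<1$. The second condition does not change the infimum. Indeed, $P_a^+(0)\ge1$ implies $F\ge1$, while constants $a\uparrow1$ give $F\to1$. Let $A_a(z)=\int wa\cos(qz)dq$ for blue and $A_a(z)=\int wa\sin(|q|z)dq$ for red detuning. Then $Q_a=1\mp A_a^2$ satisfies $Q_a(iy)=1-P_a(y)^2$. It has a single zero $iy_a$ on the positive imaginary axis, near which $Q_a\simeq i\kappa(z-iy_a)$ with $\kappa>0$. Take $Y>y_a+1$.

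For real $x\ne0$, the quantity $|P|$ (blue) or $|D|$ (red) is the modulus of the integral $P_a(y)$ with an extra factor $\cos qx$. Hence $\Re Q_a(x+iy)\ge Q_a(iy)$. By continuity and the Riemann--Lebesgue lemma, the difference is bounded below for $|x|\ge r$ and $y_a/2\le y\le y_a$. So for $|x|\ge r$ the point $x+iy_a$ is admissible and $S(x+iy_a)\ge S_a+c$.

For small $r$, apply Lemma \ref{l3} to the contour
\[
r\ \to\ r+iy_a\ \to\ i(y_a+r/2)\ \to\ -r+iy_a\ \to\ -r .
\]
On its two slanted sides, $\arg p$ runs from about $\pi/4$ through $\pi/2$ to $3\pi/4$. Their directions are $\pi-\arctan\frac12$ and $\pi+\arctan\frac12$, so $\Im(p\,dz)<0$ on both. On the vertical legs $\Re Q_a>0$, so $\Re p$ keeps its sign and $\Im(p\,dz)>0$. Collapsing the contour onto the real and imaginary axes gives $\Im\int_{\mathcal C}p\,dz=2S_a$.

These strict inequalities persist when $Q_a$ is changed by $o(1)$. Consider the event
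\[
\sup_{z\in\mathcal R}|A(x+z)-\sqrt nA_a(z)|\le\Delta .
\]
On its intersection with $\Omega$, the interval $[x-r,x+r]$ lies in a block, since $|A|\gg R$ above it. Lemma \ref{l3} and \eqref{step} give $d_b=e^{-2kS_a+o(k)}$ for this block. By the Cameron--Martin formula and Jensen's inequality, the event has probability at least
\[
e^{-n\|a\|^2}\,\mathbb P\big(\sup_{\mathcal R}|A|\le\Delta\big)\ge\tfrac12e^{-n\|a\|^2}.
\]
All terms in \eqref{sum} are non-negative. Keeping those from centers $x$ spaced by $5\Lambda$ gives $\lambda\ge e^{-nF(a)-o(n)}$.

\emph{The edge.} Let $\|a\|^2=1-\delta$ with $\delta>0$. The Cauchy--Schwarz inequality and \eqref{aperture} give $(P_a^+)^2\le(1-\delta)/(1-y^2)$. Therefore
\[
S_a\ge\int_0^{\sqrt\delta}\sqrt{\delta-y^2}\,(1+y^2/2)\,dy=\frac{\pi\delta}4\Big(1+\frac\delta8\Big).
\]
For the constant $a=\sqrt{1-\delta}$ we have $(P_a^+)^2\ge(1-\delta)(1+y^2)$, so $S_a\le\pi\delta/(4\sqrt{1-\delta})$. Optimizing both bounds over $\delta$ proves the statements about $\Phi_+$.
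\end{proof}

For the square aperture, the edge $u=\pi$ lies at
\be
E_*=\tfrac34\,\xi^2V_R^2-V_R
\label{Estar}
\ee
in the original units. The exponent $\lambda$ is positive on both sides of it. The edge is the counterpart of the crossover between thermal activation and quantum decay \cite{affleck}.

\subsection{Red detuning above the top of the potential}

We finally fix an energy $E>|V_R|$ in a red detuned potential and let $\xi\to\infty$. There are no tunneling regions, and reflection comes from rare, steep near-zeros of the field.

\begin{theorem}\label{t3}
Let $V_R<0$ and fix $n>0$. As $k\to\infty$,
\be
\lambda=\sqrt{\frac{n\tau}6}\,\exp\Big(-3\tau+\frac{\mu n}4\Big)\,[1+o(1)] .
\label{red}
\ee
\end{theorem}

\begin{proof}
Use \eqref{sum} in regime (II), and write $s=|A'(x)|$. Negligible now means smaller than $e^{-3\tau}$ by more than any power of $k$. Call $x$ regular if
\[
|s-\sqrt\tau|\le\Delta,\qquad|A(x)|\le\Delta/\sqrt\tau,\qquad\sup_{z\in\mathcal R}|A(x+z)-A(x)\Gamma(z)+A'(x)\Gamma'(z)|\le\Delta .
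\]
The three quantities tested here are independent. On $\Omega$, a fixed neighborhood of a regular point lies in a block, because $\sqrt\tau\gg R$.

\emph{Irregular blocks.} On $\Omega$, the field and its derivatives are $O(\sqrt\tau)$. For $y\le2\sqrt{(n+1)/\tau}$, Taylor's formula gives $|P|\ge|A(x)|-C/\sqrt\tau$ and $|D|\le y(s+C/\sqrt\tau)$. Insert these bounds in \eqref{ReQ}, integrate, and use $\pi k\sqrt n=2\tau^{3/2}$. The result is
\be
4kS_*(x)\ge\frac{2\tau^{3/2}}{\max(s,\sqrt\tau/2)}+c\,\tau\min(1,|A(x)|^2)-C .
\label{redS}
\ee
The density of $s$ is $2se^{-s^2}$, and
\be
s^2+2\tau^{3/2}/s=3\tau+(s-\sqrt\tau)^2(1+2\sqrt\tau/s).
\label{saddle}
\ee
So irregular points contribute at most $k^Ce^{-3\tau-c\Delta^2}$ to $\langle1_\Omega e^{-4kS_*}\rangle$. By \eqref{block}, blocks without a regular point are negligible.

\emph{Regular blocks.} Around a regular point, $A(x+z)=-A'(x)\Gamma'(z)+O(\Delta)$, with $-\Gamma'(z)=z-\mu z^3/6+\dots$. So $|A|^2$ has a minimum $I\le\Delta^2/\tau$ at a point $x_0=x+O(\Delta/\tau)$. Within a distance $\tau^{-1/2}$ of $x_0$ we have $A''=O(\Delta)$. Put $s_0=|A'(x_0)|$. In \eqref{normal},
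\[
K=ks_0/\sqrt n,\qquad\epsilon=(n+I)/s_0^2,
\]
both up to relative errors $O(\Delta^2\tau^{-3/2})$. Also $c_3\to0$ and $c_4\to-\mu/3$. Since $\pi K\epsilon\sim2\tau$ and $\epsilon\sim n/\tau$, the quartic term in \eqref{kemble} has a finite effect:
\be
\sinh^2d\sim\exp\Big[-\frac{\pi k(n+I)}{\sqrt n\,s_0}+\frac{\mu n}4\Big]=e^{-2\tau+o(\tau)} .
\label{redd}
\ee
In the rest of the block, at distance at least $2r$ from $x_0$, we have $|A'|\le(1-c)\sqrt\tau$. There \eqref{redS} gives $4kS_*\ge(2+c)\tau$. Also $S(z_\pm)\ge c$. By \eqref{step} and \eqref{quiet}, $d_b\sim d$, and so $\ln\cosh d_b\sim\frac12\sinh^2d$.

\emph{Counting the minima.} Define the stationary function
\[
h(x)=\frac12\Big(\frac{ks}{\sqrt n}\Big)^{1/2}\exp\Big[-\frac{\pi k(n+|A(x)|^2)}{\sqrt n\,s}\Big].
\]
In a regular block and for $|x'-x_0|\le\tau^{-2/3}$, we have $|A'(x')|=s_0+o(\tau^{-1/2})$ and $|A(x')|^2=I+s_0^2(x'-x_0)^2[1+o(1)]$. The integral of $h$ over this window is Gaussian, with width of order $1/\tau$. Elsewhere in the block, either $|A'|\le(1-c)\sqrt\tau$, or $|A|^2\ge c\tau^{-1/3}$ and $|A'|\le s_0+C\Delta$. In both cases $h\le h(x_0)e^{-c\tau^{2/3}}$. Comparison with \eqref{redd} gives
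\[
\ln\cosh d_b\sim e^{\mu n/4}\int_bh\,dx .
\]
By \eqref{saddle}, irregular points contribute negligibly to $\langle h\rangle$. Hence $\lambda\sim e^{\mu n/4}\langle h\rangle$. Averaging first over $|A(x)|^2$ and then applying Laplace's method at $s=\sqrt\tau$, we find
\[
\langle h\rangle=\int_0^\infty\frac{s\,(ks/\sqrt n)^{1/2}}{1+\pi k/(\sqrt n\,s)}\,e^{-s^2-2\tau^{3/2}/s}\,ds\sim\sqrt{\frac{n\tau}6}\,e^{-3\tau}. \qedhere
\]
\end{proof}

In the notation of Ref.~\cite{vrech}, $\tau=(\pi n/\hbar_{\rm eff})^{2/3}$. That work already contains the exponent $3\tau$ and the algebraic prefactor, for the decay rate of the mean transmission in a model of independent parabolic barriers. For weak reflection that rate corresponds to $2\lambda$. Theorem \ref{t3} shows that the true exponent carries the additional factor $e^{\mu n/4}$, which is $e^{3n/4}$ for a Gaussian aperture and $e^{9n/20}$ for a square one. The factor is close to one near the top of the potential, the region addressed in Ref.~\cite{vrech}. At a fixed energy above the top it persists as $\hbar_{\rm eff}\to0$, so the parabolic approximation is not asymptotically exact there.

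\section{Summary}

We have obtained the Lyapunov exponent of a speckle potential in the limit where the correlation length is much larger than the wavelength. For blue detuning, the plateau observed in Ref.~\cite{HE} has the height $\frac12\sqrt{\pi V_R}\,e^{-1-E/V_R}$. Its whole leading dependence on $\xi$ is the factor $u/\sin u$. Strong disorder thus removes the Born mobility edge, but a different edge appears at the energy \eqref{Estar}, which grows with the disorder. Beyond it, localization is set by reflection from optimal fluctuations, with the rate \eqref{Phi}. Above the top of a red detuned potential there is no plateau, and $\lambda$ follows \eqref{red}.

The prefactor for $u\ge\pi$ and the narrow window around the top of a red detuned potential are not covered by these theorems. The results are asymptotic, and we have not estimated how large $k$ must be to reach a given accuracy.

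\end{document}
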